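\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Blow-up of Navier--Stokes Solutions\\ in the Fourier--Stieltjes Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the unforced Navier--Stokes equations, in two or more dimensions,
are not globally well-posed in the space $\FM$ of Fourier transforms of finite
measures. There are real, decaying, band-limited data of arbitrarily small
amplitude whose solutions stay smooth for all time and yet leave $\FM$. This
cannot happen if the Fourier transform of the datum has no singular continuous
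part. In particular, a planar almost periodic flow with summable amplitudes
keeps this property for all time.
\end{abstract}

\section{The Results}

Consider a viscous incompressible fluid in $\R^d$, $d\ge2$, with velocity $u$,
pressure $p$ and unit viscosity:
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\\
\nabla\cdot u=0,\qquad u(0,x)=u_0(x).
\end{cases}
\end{equation}
We allow data that do not decay, and solutions are understood in the mild
sense. With $\mathbb{P}$ the Leray projection, this means
\begin{equation}\label{mild}
u=e^{t\Delta}u_0+B(u,u),\qquad
B(u,v)(t)=-\sum_{l=1}^d\int_0^te^{(t-s)\Delta}\mathbb{P}\partial_l(u^lv)(s)\,ds .
\end{equation}

For bounded data there is a unique local solution \cite{GIM}. It is global if
$d=2$, by Giga, Matsui and Sawada \cite{GMS}, or if the datum is small in
${\rm BMO}^{-1}$, by Koch and Tataru \cite{KT}. Bounded functions are ill suited
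to rotating fluids. For this reason Giga, Inui, Mahalov and Matsui \cite{GIMM}
turned to data whose Fourier transform is a finite measure, and proved local
well-posedness in that class, uniformly in the speed of rotation. Global
solutions for small data were obtained in \cite{GIMS}.

Whether \emph{large} data have global solutions in this class is a question
even in the plane, because the bounds on vorticity and energy do not control the
total variation of $\widehat u$. The planar case is needed for the limits of
fast rotation and strong stratification \cite{Yo,IY}. Giga, Mahalov and Yoneda
\cite{GMY} took it up for almost periodic flows, and proved for a class of such
data that the sum of the moduli of the amplitudes stays finite. To our knowledge
the question has remained open both for general almost periodic data and for
general measures.

We answer it in both cases, and the two answers are opposite. Write
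$\widehat f=\mu$ and $f=\check\mu$ when $f(x)=\int e^{ix\cdot\xi}d\mu(\xi)$, and
put
\begin{equation}\label{FM}
\FM=\{\check\mu:\ \mu\text{ is a finite complex measure on }\R^d\},\qquad
\|f\|_{\FM}=|\widehat f|(\R^d).
\end{equation}
The space $\FM_0$ of \cite{GIMM} consists of those $f$ for which $\widehat f$
has no atom at the origin. We write $C_0$ for the continuous functions that
vanish at infinity, and BUC for the bounded uniformly continuous ones. A datum
$u_0\in\FM$ has maximal solutions in $C([0,T_{\FM});\FM)$ and in
$C([0,T_\infty);{\rm BUC})$. They agree on the first interval, and
\begin{equation}\label{life}
c\|u_0\|_{\FM}^{-2}\le T_{\FM}\le T_\infty .
\end{equation}
If $T_{\FM}$ is finite, then $\|u(t)\|_{\FM}\ge c(T_{\FM}-t)^{-1/2}$.

\begin{thm}\label{thm1}
Let $d\ge2$ and $0<\theta<1$. There is $R=R(d,\theta)$ such that, for every
$\delta>0$, some real divergence free $u_0\in\FM_0\cap C_0$ with
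\begin{equation}\label{data}
\operatorname{supp}\widehat{u_0}\subset\{1\le|\xi|\le2\},\qquad
\|u_0\|_{\FM}\le R,\qquad \|u_0\|_{L^\infty}\le\delta
\end{equation}
has a global smooth solution which satisfies
$\|u(t)\|_{L^\infty}\le C(d)\delta(1+t)^{-1/2}$ and
\begin{equation}\label{leave}
\big|\{t\in[0,1]:\ u(t)\notin\FM\}\big|\ge1-\theta .
\end{equation}
In particular $T_{\FM}\le\theta$, while $T_\infty=\infty$.

Moreover, for every $K$ there are a Schwartz datum and a periodic datum, both
real, divergence free and subject to \eqref{data}, whose solutions are global
and satisfy $\int e^{-|\xi|}\,d|\widehat u(t)|>K$ at some time $t\in[0,1]$.
\end{thm}

\begin{thm}\label{thm2}
Let $d\ge2$ and let $u_0=v_0+w_0\in\FM$ be real and divergence free. Suppose
that $\widehat{v_0}$ is a discrete measure and that $w_0$ lies in the closure in
$\FM$ of $\bigcup_{q<\infty}\FM\cap L^q$. Then $T_{\FM}=T_\infty$. In
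particular, $T_{\FM}=\infty$ if $d=2$.
\end{thm}

Every $w_0$ with $\widehat{w_0}\in L^1$ is admissible in Theorem \ref{thm2}.
Thus the theorem covers all data whose Fourier transform has no singular
continuous part, and among them all almost periodic data with summable
amplitudes. It also shows that the decay $u_0\in C_0$ in Theorem \ref{thm1}
cannot be improved to $u_0\in L^q$ for any finite $q$. We stress that what
blows up in Theorem \ref{thm1} is the total variation of $\widehat u$. The
velocity develops no singularity.

The last part of Theorem \ref{thm1} rules out any bound for the sum of the
amplitudes in terms of its initial value and the time. (The period of the datum
grows with $K$.) It also applies to the scale invariant norm
$\|f\|_{\mathcal X^{-1}}=\int|\xi|^{-1}|\widehat f|\,d\xi$. For $d=3$, Lei and
Lin \cite{LL} proved that this norm does not exceed its initial value if that
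value is less than $1$; see also \cite{ZL}. Since $e^{-|\xi|}\le|\xi|^{-1}$, no
estimate of the form
\[
\sup_{0\le t\le1}\|u(t)\|_{\mathcal X^{-1}}\le F(\|u_0\|_{\mathcal X^{-1}}),
\qquad F\text{ nondecreasing},
\]
holds for all smooth global solutions, even in the plane. By contrast, in
$H^1(\T^3)$ an estimate of this form is equivalent to global regularity
\cite{Tao}. The closest negative results that we know are due to Wang
\cite{Wang}, who proved norm inflation in the larger space
$\dot B^{-1}_{\infty,1}$, and to Palasek \cite{Pal}, who obtained arbitrarily
large growth of the velocity from a ball of $B^{-1}_{\infty,1}(\T^3)$. Our data
are bounded in $\mathcal X^{-1}$, and our solutions stay small in $L^\infty$.

The mechanism behind Theorem \ref{thm1} is the Wiener--Pitt phenomenon
\cite{WP}, in the form that underlies the theorem of Helson, Kahane, Katznelson
and Rudin \cite{HKKR} on functions that operate on $\FM$. If the frequencies of
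a real datum satisfy no short linear relations, then $\widehat u$ displays
separately the interactions among the frequencies with $\xi_1>0$. These are the
interactions of a \emph{complex} solution, for which there is no coercive
energy. Complex solutions with one-sided spectrum were studied by Li and Sinai
\cite{LS1,LS2}. We do not use their results. The lower bound that we need is
proved below by passing to the equation of Proudman and Johnson \cite{PJ}, where
a positivity argument like that of Montgomery-Smith \cite{MS} is available.

\section{Proof of Theorem \ref{thm1}}

Below, $C$, $C_0$ and $C_1$ denote constants that depend only on $d$, and the
spectrum of $f$ is the support of $\widehat f$. The operator
$e^{t\Delta}\mathbb P\partial_l$ is convolution with a kernel whose $L^1$ norm
is at most $Ct^{-1/2}$, see \cite{GIM}. Hence
\begin{equation}\label{bil}
\|B(u,v)(t)\|_Y\le C\int_0^t(t-s)^{-1/2}\|(u\otimes v)(s)\|_Y\,ds
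\end{equation}
for $Y=\FM$ and for $Y=L^q$, $1\le q\le\infty$. Define the multilinear Picard
terms by $U_1(a)=e^{t\Delta}a$ and
\[
U_m(a_1,\dots,a_m)=\sum_{i=1}^{m-1}
B\big(U_i(a_1,\dots,a_i),U_{m-i}(a_{i+1},\dots,a_m)\big),
\]
and put $U_m[a]=U_m(a,\dots,a)$. The spectrum of $U_m(a_1,\dots,a_m)$ lies in
the sum of the spectra of the $a_i$. Since $U_m$ is a sum of fewer than $4^m$
compositions of $B$, we have for $0\le t\le1$
\begin{equation}\label{pic}
\begin{aligned}
\|U_m(a_1,\dots,a_m)(t)\|_{\FM}&\le C_0^m\prod_i\|a_i\|_{\FM},\\
\|U_m[a](t)\|_{L^q}&\le C_0^m\|a\|_{L^\infty}^{m-1}\|a\|_{L^q},\qquad q=2,\infty .
\end{aligned}
\end{equation}

Suppose that $a$ has spectrum in $\{1\le|\xi|\le2\}$. Then
$\|a\|_{{\rm BMO}^{-1}}\le C\|a\|_{L^\infty}$. By \cite{KT}, $e^{t\Delta}$ maps
${\rm BMO}^{-1}$ into a space on which $B$ is bounded and whose norm dominates
$\sup_t\sqrt t\,\|u(t)\|_{L^\infty}$. Together with \eqref{pic} this gives
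$\|U_m[a](t)\|_{L^\infty}\le(C\|a\|_{L^\infty})^m(1+t)^{-1/2}$ for all $t\ge0$.
So there is $\delta_0\le1/(2C_0)$ such that, if $\|a\|_{L^\infty}\le\delta_0$,
the solution with datum $a$ is global and
\begin{equation}\label{series}
u=\sum_{m\ge1}U_m[a],\qquad \|u(t)\|_{L^\infty}\le C\|a\|_{L^\infty}(1+t)^{-1/2}.
\end{equation}
It is smooth, and it depends continuously on $a$ in the uniform norm.

Our data will have the following form. Write $x=(x_1,x')$ with
$x'=(x_2,\dots,x_d)$. Fix a real Schwartz function $\Phi(x')$, odd in $x_2$,
with spectrum in the unit ball and $\partial_2\Phi(0)=1$. For a function $g$ of
one variable let
\begin{equation}\label{ansatz}
a_\eps g=\big(g(x_1)(\partial_2\Phi)(\eps x'),\
-\eps^{-1}g'(x_1)\Phi(\eps x'),\ 0,\dots,0\big).
\end{equation}
This field is divergence free. If $\frac14\le\eps\le\frac12$ and $g$ has
spectrum in $[-\frac54,\frac54]$, then Bernstein's inequality gives
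\begin{equation}\label{abound}
\|a_\eps g\|_Y\le C\|g\|_Y,\qquad Y=\FM,\ L^2,\ L^\infty .
\end{equation}
Let $I_1=[1,\frac{13}{12}]$, $I_2=[\frac76,\frac54]$ and $I=I_1\cup I_2$. We
call a positive measure $\rho$ on $I$ \emph{balanced} if
$\rho(I_1)=\rho(I_2)=1$. Let $n_1=1$, $n_2=2$, $n_{j+1}=n_j+n_{j-1}$ be the
Fibonacci numbers. We shall prove \eqref{leave} with $3\theta$ in place of
$\theta$, which is enough.

\medskip
The first step is a lower bound for complex data. \emph{We claim that there are
a probability measure $\beta$ on $[\frac14,\frac12]$ and a constant
$\gamma=\gamma(d,\theta)>0$ such that, for every balanced $\rho$ and every
Fibonacci number $n$,}
\begin{equation}\label{claimA}
\mathbf m\big\{(t,\eps):\ |U_n[a_\eps\check\rho](t,0)|\ge\gamma^n\big\}\ge1-2\theta,
\end{equation}
\emph{where $\mathbf m=dt\otimes\beta$ on $[0,1]\times[\frac14,\frac12]$.}

To prove this, we continue the Picard terms analytically in $\eps^2$. For
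$\zeta=(k,\eta)\in\R\times\R^{d-1}$ and a complex parameter $z$ put
\[
Q_z(\zeta)=k^2+z|\eta|^2,\qquad
\Pi_z(\zeta)W=W-\frac{\zeta\cdot W}{Q_z(\zeta)}\,(k,z\eta).
\]
Regarding these as Fourier multipliers, define $V_1=e^{-tQ_z}(ia_1\check\rho)$
and
\begin{equation}\label{Vn}
V_n(t)=-\sum_{m=1}^{n-1}\sum_{l=1}^d\int_0^t
e^{-(t-s)Q_z}\Pi_z\partial_l\big(V_m^lV_{n-m}\big)(s)\,ds .
\end{equation}
With $D=\operatorname{diag}(1,\eps,\dots,\eps)$, a change of variables shows
that
\begin{equation}\label{rescale}
i^nU_n[a_\eps\check\rho](t,x)=D^{-1}V_n(t,Dx)\qquad\text{when } z=\eps^2 .
\end{equation}
The spectrum of $V_n$ lies in $\{n\le k\le\frac54n,\ |\eta|\le n\}$. On this
set, for $|z|\le\frac12$, we have $\operatorname{Re}Q_z\ge|\zeta|^2/4$ and
$|\Pi_z|\le5$. The multiplier in \eqref{Vn} is therefore bounded by
$C(t-s)^{-1/2}$. As in \eqref{pic}, we conclude that the function
$F(z)=V_n^1(t,0)$, which is holomorphic for $|z|<1$, satisfies
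\begin{equation}\label{upper}
|F(z)|\le\|V_n(t)\|_{\FM}\le C_1^n,\qquad |z|\le\tfrac12,\quad 0\le t\le1,
\end{equation}
with $C_1\ge1$ independent of $\rho$.

Now take $z=0$. Then $\Pi_0$ changes only the first component of a vector, so
$V_n^l=0$ for $l\ge3$. Also $\nabla\cdot V_n=0$, and hence
\begin{equation}\label{hydro}
(\partial_t-\partial_1^2)V_n^2=-\sum_{m=1}^{n-1}
\big(V_m^1\partial_1V_{n-m}^2+V_m^2\partial_2V_{n-m}^2\big).
\end{equation}
By induction, $V_n^2$ vanishes on $\{x_2=0\}$. Let $f_n(t,x_1)=V_n^1(t,x_1,0)$,
so that $\partial_2V_n^2=-f_n'$ at $x'=0$. Applying $\partial_2$ to
\eqref{hydro} at $x'=0$, we find
\[
(\partial_t-\partial_1^2)f_n'=\sum_{m=1}^{n-1}\big(f_m'f_{n-m}'-f_mf_{n-m}''\big),
\]
which is the Picard expansion of the Proudman--Johnson equation. Write
$f_n=i\check\sigma_n$. Then $\sigma_1=e^{-tk^2}\rho$. In frequency variables
the quadratic term has the symbol $q^2-pq$, whose symmetrization is
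$\frac12(p-q)^2$. Thus, for $n\ge2$ and every continuous $\varphi$,
\begin{multline}\label{positive}
\int\varphi\,d\sigma_n(t)=\sum_{m=1}^{n-1}\int_0^t\!\!\iint\varphi(p+q)\,
e^{-(t-s)(p+q)^2}\frac{(p-q)^2}{2(p+q)}\\
\times\sigma_m(s,dp)\,\sigma_{n-m}(s,dq)\,ds .
\end{multline}
Each $\sigma_n(t)$ is therefore a positive measure on $[n,\frac54n]$, and its
mass is $|F(0)|$.

Let $t_j=\frac\theta2\sum_{i\le j}n_i^{-2}<\theta$, and let $\mu_j$ be the
infimum of the mass of $\sigma_{n_j}(t)$ over $t_j\le t\le1$. Since $\rho$ is
balanced and $I_1$, $I_2$ are at distance $\frac1{12}$, both $\mu_1$ and $\mu_2$
are bounded below by a positive constant that depends only on $\theta$. For
$j\ge2$ and $n=n_{j+1}$, keep in \eqref{positive} only the term $m=n_{j-1}$ and
the times $t-\frac\theta2n^{-2}\le s\le t$. Because
$\frac32\le n_j/n_{j-1}\le2$, we have there
\[
q-p\ge n_j-\tfrac54n_{j-1}\ge\frac n{12},\qquad p+q\le\tfrac54n,\qquad
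(t-s)(p+q)^2\le1 .
\]
It follows that
\[
\mu_{j+1}\ge\frac{\theta}{2000\,n_{j+1}}\,\mu_j\mu_{j-1}.
\]
Choose $b=b(\theta)\in(0,1)$ so that $\mu_j\ge12000\,\theta^{-1}n_jb^{n_j}$ for
$j=1,2$. Since $n_jn_{j-1}\ge n_{j+1}^2/6$, this inequality then holds for all
$j$. In particular
\begin{equation}\label{lower}
|F(0)|\ge b^n\qquad\text{if $n$ is a Fibonacci number and }\theta\le t\le1 .
\end{equation}

We carry \eqref{lower} over to positive $z$ by subharmonicity, a device used for
other divergence problems in \cite{PM}. Let $\omega$ be the harmonic measure, at
the origin, of the disc $\{|z|<\frac12\}$ slit along $J=[\frac1{16},\frac14]$.
Then $\kappa=\omega(J)>0$. The function $\log(C_1^n/|F|)$ is nonnegative and
superharmonic, so \eqref{upper} and \eqref{lower} give
\[
\int_J\log\frac{C_1^n}{|F|}\,d\omega\le\log\frac{C_1^n}{|F(0)|}\le n\log\frac{C_1}b .
\]
Let $\beta$ be the image of $\kappa^{-1}\omega|_J$ under the square root. By
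Chebyshev's inequality, for each $t\in[\theta,1]$,
\[
\beta\{\eps:\ |F(\eps^2)|<\gamma^n\}\le\frac{\log(C_1/b)}{\kappa\log(C_1/\gamma)}\le\theta
\]
if $\gamma$ is small enough. In view of \eqref{rescale}, this proves
\eqref{claimA}.

\medskip
We turn to real data. Put $A=e^3/\gamma$ and
\[
u_0^{g,\eps}=A\,a_\eps(g+\bar g).
\]
By \eqref{abound} there is $\delta'>0$ such that $\|g\|_{L^\infty}\le\delta'$
implies $\|u_0^{g,\eps}\|_{L^\infty}\le\min\{\delta,\delta_0\}$ for $g$ with
spectrum in $I$. Let $X_0$ be the set of functions $g=\check h$, where $h$ is
smooth and compactly supported in the interior of $I$, such that
\[
\int_{I_1}|h|\le1,\qquad\int_{I_2}|h|\le1,\qquad\|g\|_{L^\infty}<\delta'.
\]
Let $X$ be the closure of $X_0$ in the \emph{uniform} norm. It is a complete
metric space contained in $C_0$. By weak$^*$ compactness, the Fourier transform
of each $g\in X$ is a measure on $I$ of total variation at most $2$. Hence
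$u_0^{g,\eps}\in\FM_0\cap C_0$ satisfies \eqref{data} with
$\|u_0^{g,\eps}\|_{\FM}\le R/2$, where $R=CA$ does not depend on $\delta$.
Denote the solution \eqref{series} with this datum by $u^{g,\eps}$.

For a bounded field $f$ we set
\[
[f]=\sup\big\{|\langle\widehat f,\varphi\rangle|:\
\varphi\in C_c^\infty,\ |\varphi(\xi)|\le e^{-|\xi|}\big\}.
\]
This equals $\int e^{-|\xi|}d|\widehat f|$ when $\widehat f$ is a Radon measure,
so $[f]=\infty$ implies $f\notin\FM$. It is lower semicontinuous under bounded
pointwise convergence. \emph{We claim that for every $g\in X_0$ and every $K$
there are $g_N\in X_0$, converging uniformly to $g$, such that for large $N$}
\begin{equation}\label{claimB}
\mathbf m\big\{(t,\eps):\ [u^{g_N,\eps}(t)]>K\big\}\ge1-2\theta .
\end{equation}

We obtain $g_N$ by random sampling, in the manner of Salem and Zygmund
\cite{SZ}. Write $g=\check h$. Choose a bounded function $r\ge|h|$, compactly
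supported in the interior of $I$, with $\int_{I_1}r=\int_{I_2}r=1$. Let
$(k_j,\lambda_j)$, $1\le j\le2N$, be independent random pairs. Here $k_j$ has
density $r\mathbf 1_{I_1}$ for $j\le N$ and $r\mathbf 1_{I_2}$ for $j>N$, and
$\lambda_j$ is a complex number of modulus one whose conditional mean, given
$k_j$, is $h(k_j)/r(k_j)$. Then
\[
P(x)=\frac1N\sum_{j=1}^{2N}\lambda_je^{ik_jx}
\]
has expectation $g(x)$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$
and $\int\chi=1$, and put
\[
M=\lfloor(\log N)^2\rfloor,\qquad L=N^{3M},\qquad g_N(x)=\check\chi(x/L)P(x).
\]

For each $x$, Hoeffding's inequality shows that $|P(x)-g(x)|>N^{-1/4}$ has
probability at most $4e^{-\sqrt N/8}$. The grid $N^{-1}\Z\cap[-NL,NL]$ has only
$\exp O(\log^3N)$ points. Moreover $|P-g|\le4$ and $|P'-g'|\le5$ everywhere,
and $|\check\chi(x/L)|\le C/N$ for $|x|\ge NL$. With probability tending to one,
therefore,
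\begin{equation}\label{close}
\|g_N-g\|_{L^\infty}\le CN^{-1/4}+\|(1-\check\chi(\cdot/L))g\|_{L^\infty},
\end{equation}
and the right side tends to zero. Let $\mathbf k=(k_1,\dots,k_{2N})$. With
probability tending to one we also have
\begin{equation}\label{sep}
|\alpha\cdot\mathbf k|>2M/L\qquad\text{for all }\alpha\in\Z^{2N}
\text{ with }0<\textstyle\sum_j|\alpha_j|\le2M .
\end{equation}
Indeed, there are at most $(4N+1)^{2M}$ such vectors, and for each of them the
inequality fails with probability at most $4M\|r\|_{L^\infty}/L$. For every
large $N$ we fix a sample that satisfies \eqref{close} and \eqref{sep}. Then
$g_N\in X_0$ for large $N$, and the measure
\[
\rho_N=\frac1N\sum_{j=1}^{2N}L\chi(L(k-k_j))\,dk
\]
is balanced.

Fix a Fibonacci number $n$ with $e^n>K+1$, and let $N$ be so large that $M\ge n$
and $M/L\le n/4$. Write $u_0=u_0^{g_N,\eps}$ as
\[
u_0=\sum_{j=1}^{2N}\big(\lambda_jb_j^++\lambda_j^{-1}b_j^-\big),\qquad
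b_j^\pm=\frac AN\,a_\eps\big(\check\chi(x_1/L)e^{\pm ik_jx_1}\big).
\]
To a word $w=((j_1,s_1),\dots,(j_m,s_m))$, with signs $s_i=\pm$, we attach
\[
U_w=U_m(b_{j_1}^{s_1},\dots,b_{j_m}^{s_m}),\qquad
\alpha(w)=\sum_{i=1}^ms_ie_{j_i}\in\Z^{2N},
\]
where the $e_j$ are the unit vectors. Then
$U_m[u_0]=\sum_w\lambda^{\alpha(w)}U_w$, the sum being over words of length $m$.
By \eqref{pic} and \eqref{abound}, for $0\le t\le1$,
\begin{equation}\label{word}
\|U_w\|_{\FM}\le\Big(\frac{CA}N\Big)^m,\quad
\operatorname{supp}\widehat{U_w}\subset
\Big\{|\xi_1-\alpha(w)\cdot\mathbf k|\le\frac mL,\ |\xi'|\le\frac m2\Big\}.
\end{equation}
Let $\Gamma$ be the set of $\alpha\in\Z^{2N}$ with nonnegative entries that sum
to $n$, and let
\[
E_\alpha=\Big\{|\xi_1-\alpha\cdot\mathbf k|\le\frac ML,\ |\xi'|\le\frac n2\Big\},
\qquad E=\bigcup_{\alpha\in\Gamma}E_\alpha\subset\{|\xi|\le2n\}.
\]
By \eqref{sep} the sets $E_\alpha$ are disjoint, and a word of length $m\le M$
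can contribute to $\widehat u$ on $E_\alpha$ only if $\alpha(w)=\alpha$. In that
case $m=n+2l$, where $l$ is the number of minus signs in $w$. We treat
separately the words with $l=0$, those with $l\ge1$, and the terms of order
$m>M$.

Let $S$ be the sum of $\lambda^{\alpha(w)}U_w$ over the words of length $n$ with
no minus sign. Each such $U_w$ has spectrum in $E_{\alpha(w)}$. On $E_\alpha$
the phases thus enter only through the common factor $\lambda^\alpha$, and they
disappear when we take the modulus:
\begin{equation}\label{main}
\int_E|\widehat S|\,d\xi=\Big\|U_n\Big[\sum_jb_j^+\Big]\Big\|_{\FM}
\ge A^n\,|U_n[a_\eps\check\rho_N](t,0)| .
\end{equation}

If $\alpha(w)\in\Gamma$, then every index that occurs in $w$ with a minus sign
occurs also with a plus sign. So there are at most $2^m(2N)^{m-l}m^l$ such words
of length $m=n+2l$. By \eqref{word}, those with $l\ge1$ and $m\le M$ contribute
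to $\int_E|\widehat u|$ at most
\begin{equation}\label{pairs}
\sum_{1\le l\le M}(CA)^{n+2l}\Big(\frac MN\Big)^l,
\end{equation}
which tends to zero as $N\to\infty$.

For the terms of order $m>M$ we use the small amplitude of $u_0$. We have
$C_0\|u_0\|_{L^\infty}\le\frac12$, $\|u_0\|_{L^2}\le CA\sqrt L$ and
$|E|\le2(2N)^nn^{d-1}M/L$. By the Cauchy--Schwarz inequality, Plancherel's
theorem and \eqref{pic}, these terms contribute at most
\begin{equation}\label{tail}
C|E|^{1/2}\sum_{m>M}\|U_m[u_0]\|_{L^2}
\le CA\big((2N)^nn^{d-1}M\big)^{1/2}\,2^{-M}.
\end{equation}
The factor $L$ has cancelled, and $2^{-M}$ decays faster than any power of $N$.
So \eqref{tail} tends to zero too.

Combining \eqref{main}, \eqref{pairs} and \eqref{tail}, we obtain
\[
[u^{g_N,\eps}(t)]\ge e^{-2n}A^n|U_n[a_\eps\check\rho_N](t,0)|-o(1),
\]
uniformly in $t\in[0,1]$ and $\eps\in[\frac14,\frac12]$. By \eqref{claimA} and
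the choice of $A$, the right side is at least $e^n-o(1)$ on a set of
$\mathbf m$-measure at least $1-2\theta$. This proves \eqref{claimB}.

\medskip
We finish with a category argument, of the kind introduced for thin sets by
Kaufman \cite{Ka}. For $K=1,2,\dots$ let
\[
O_K=\Big\{g\in X:\ \mathbf m\big\{(t,\eps):[u^{g,\eps}(t)]>K\big\}>1-3\theta\Big\}.
\]
The map $(g,t,\eps)\mapsto u^{g,\eps}(t)\in L^\infty$ is continuous and
$[\,\cdot\,]$ is lower semicontinuous. Hence the sets in this definition are
measurable, and $O_K$ is open by Fatou's lemma. It is dense by \eqref{claimB}.
Baire's theorem provides a $g$ that lies in every $O_K$, and for this $g$
\[
\mathbf m\big\{(t,\eps):\ [u^{g,\eps}(t)]=\infty\big\}\ge1-3\theta .
\]
By Fubini's theorem there is an $\eps$ such that $u^{g,\eps}(t)\notin\FM$ for a
set of times in $[0,1]$ of measure at least $1-3\theta$. This is \eqref{leave}.
The bound on $T_{\FM}$ follows, because $u(t)\in\FM$ for all $t<T_{\FM}$.

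For the last assertion of the theorem apply \eqref{claimB} with $g=0$. It gives
a Schwartz datum $u_0$ satisfying \eqref{data}, with $\|u_0\|_{\FM}\le R/2$ and
$\|u_0\|_{L^\infty}<\min\{\delta,\delta_0\}$, such that $[u(t)]>K$ for some
$t\in[0,1]$. Consider its periodizations
$u_0^\Lambda=\sum_{y\in\Z^d}u_0(\cdot+\Lambda y)$. By Poisson's formula
$\|u_0^\Lambda\|_{\FM}$ is a Riemann sum for $\|u_0\|_{\FM}$. As
$\Lambda\to\infty$ we have $u_0^\Lambda\to u_0$ pointwise and
$\|u_0^\Lambda\|_{L^\infty}\to\|u_0\|_{L^\infty}$. So $u_0^\Lambda$ satisfies
\eqref{data} for large $\Lambda$. By dominated convergence in \eqref{series},
the corresponding solutions converge to $u$ boundedly and pointwise. Hence
$[u^\Lambda(t)]>K$ for large $\Lambda$. \qed

\section{Proof of Theorem \ref{thm2}}

Fix $T<T_\infty$. We must show that $T_{\FM}>T$. The assertion for $d=2$ then
follows from \cite{GMS}.

We shall solve \eqref{mild} in several algebras. Let $\mathcal C$ be a
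commutative complex Banach algebra on which $\R^d$ acts strongly continuously by
isometric automorphisms $\tau_y$. Examples are BUC and $\FM$, with the
translations. Read convolution with a kernel $G\in L^1$ as
$\int G(y)\tau_{-y}\,dy$. Then \eqref{mild} makes sense for every datum in
$\mathcal C^d$, divergence free or not, and \eqref{bil} holds with
$Y=\mathcal C$. In this section the norm of a vector is the sum of the norms of
its components. The following facts are standard consequences of \eqref{bil}.
\begin{itemize}
\item[(a)] Equation \eqref{mild} has a unique local solution, which continues as
long as its norm is bounded. A continuous homomorphism that commutes with the
actions maps solutions to solutions.
\item[(b)] If $f,b,b'\in C([0,T];\mathcal C^d)$, the linear equation
$w=f+B(b,w)+B(w,b')$ has a unique solution in that space, given by its Neumann
series. For $\mathcal C={\rm BUC}$ the series also converges in $C([0,T];C_0)$
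or in $L^\infty(0,T;L^q)$ whenever $f$ belongs to that space.
\item[(c)] If a solution exists on $[0,T]$ and is bounded by $K$, then every
datum at distance less than $r(K)$ from its datum has a solution on $[0,T]$.
This solution is bounded by $K+1$ and depends holomorphically on the datum. The
radius $r(K)>0$ depends on $K$, $T$ and $d$, but not on $\mathcal C$.
\end{itemize}
Here (c) is the contraction principle for the difference of the two solutions,
whose linear part is inverted by (b).

Let $K=\sup_{[0,T]}\|u\|_{L^\infty}$, and let $v$ be the bounded solution with
datum $v_0$. By (a), $v(t)$ is almost periodic. Since $w_0\in C_0$ and
\[
u-v=e^{t\Delta}w_0+B(u,u-v)+B(u-v,v),
\]
we have $u(t)-v(t)\in C_0$ by (b), as long as $v$ exists. The supremum of an
almost periodic function is approached at infinity, so
$\|v(t)\|_{L^\infty}\le\|u(t)\|_{L^\infty}$. Thus $v$ exists on $[0,T]$ and is
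bounded by $K$.

Next we show that $v\in C([0,T];\FM)$. As in Newman's proof of Wiener's lemma
\cite{Ne}, we write $v_0=p+h$, where $p$ is a trigonometric polynomial and
\[
\|h\|_{\FM}<\min\{r(K),r(K+1)\}.
\]
By (c), the solution with datum $p$ exists in BUC on $[0,T]$ and is bounded by
$K+1$. Choosing a basis of the group generated by the frequencies of $p$, we can
write $p(x)=P(\omega x)$. Here $\omega:\R^d\to\T^\ell$ is a continuous
homomorphism with dense range and $P$ is a trigonometric polynomial on
$\T^\ell$. Composition with $\omega$ embeds $C(\T^\ell)$ isometrically in BUC.
By (a), the solution with datum $P$ exists in $C(\T^\ell)$ on $[0,T]$ and is
bounded by $K+1$.

Now consider the algebra
\[
\mathcal C=C(\T^\ell;\FM),\qquad (\tau_yF)(\vartheta,x)=F(\vartheta+\omega y,x+y).
\]
It contains both $C(\T^\ell)$ and $\FM$ isometrically. The point of this choice
is that the solution with datum $P$ is measured in $\mathcal C$ by its supremum,
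while $h$ is measured in $\FM$. By (c), the datum $P(\vartheta)+h(x)$ has a
solution $W\in C([0,T];\mathcal C^d)$. For small $\varphi\in\R^\ell$, the
translate $W(t,\vartheta+\varphi,x)$ is the solution with datum
$P(\vartheta+\varphi)+h(x)$. This datum is an analytic function of $\varphi$, so
by (c) the same is true of the solution. Hence $W$ is a smooth map from
$\T^\ell$ to $C([0,T];\FM)$, and its Fourier coefficients $W_m$, $m\in\Z^\ell$,
are absolutely summable in that space. The homomorphism
$F\mapsto F(\omega x,x)$ from $\mathcal C$ to BUC commutes with the actions and
sends $W(0)$ to $v_0$. Therefore
\begin{equation}\label{ap}
v=\sum_{m\in\Z^\ell}e^{im\cdot\omega x}\,W_m\in C([0,T];\FM).
\end{equation}

It remains to add the decaying part. Write $w_0=h_1+g$, where
$g\in\FM\cap L^q$ with $q=2^J$ for some integer $J$, and where $h_1$ is small in
$\FM$. By \eqref{ap} and (c), we may assume that the solution $y_0$ with datum
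$v_0+h_1$ belongs to $C([0,T];\FM)$. Using (b), define the Newton iterates
$y_1,\dots,y_J\in C([0,T];\FM)$ by
\[
y_{j+1}=e^{t\Delta}u_0+B(y_j,y_{j+1})+B(y_{j+1},y_j)-B(y_j,y_j).
\]
The errors $z_j=u-y_j$ are bounded, and they satisfy
\begin{align*}
z_0&=e^{t\Delta}g+B(u,z_0)+B(z_0,y_0),\\
z_{j+1}&=B(z_j,z_j)+B(y_j,z_{j+1})+B(z_{j+1},y_j).
\end{align*}
By (b) and \eqref{bil}, $z_j\in L^\infty(0,T;L^{q/2^j})$. In particular
$z_J\in L^\infty(0,T;L^1)$.

The fields $u,y_0,\dots,y_J$ form a bounded solution of a closed quadratic
system of the type \eqref{mild}. For $t\le T$, the operator
$e^{t\Delta}\mathbb P\partial_l$ gains half a derivative in the
H\"older--Zygmund scale at the cost $O(t^{-3/4})$. The usual bootstrap therefore
bounds all their spatial derivatives on $[t_0,T]$, for any $t_0>0$. Finally,
\[
\|z_J\|_{\FM}^2\le C\|z_J\|_{H^d}^2\le C\|z_J\|_{L^1}\|z_J\|_{W^{2d,\infty}},
\]
where the second inequality follows by mollifying and integrating by parts.
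Hence $u=y_J+z_J$ is bounded in $\FM$ on $[t_0,T]$. Taking $t_0<T_{\FM}$, we
conclude from (a) that $T_{\FM}>T$. \qed

\begin{rem}
Theorem \ref{thm1} also applies to the rotating equations for which $\FM_0$ was
introduced,
\[
\partial_tu+u\cdot\nabla u+\Omega\,e_3\times u+\nabla p=\Delta u,\qquad
\nabla\cdot u=0,\qquad x\in\R^3 .
\]
Regard the datum obtained for $d=2$ as a horizontal field on $\R^3$ that does
not depend on $x_3$. On divergence free fields of this kind in $\FM_0$ one has
$\mathbb P(e_3\times u)=0$, because $e_3\times\widehat u(\xi)$ is parallel to
$\xi$. So the solution of \cite{GIMM} is the same for every $\Omega$, and its
$\FM_0$ norm blows up at a time $T_{\FM}\le\theta$ that does not depend on
$\Omega$. Fast rotation gives global solutions for periodic data \cite{BMN}, and
long existence times for classes of almost periodic data \cite{Yo}. We see that
neither result extends to the whole of $\FM_0$.

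Moreover, the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ multiplies
$\|u_0\|_{\FM}$ by $\lambda$ and $T_{\FM}$ by $\lambda^{-2}$. Hence blow-up
occurs for data that are arbitrarily small in $\FM_0$, and the lower bound
$c\|u_0\|_{\FM}^{-2}$ in \eqref{life} is sharp up to the value of $c$, for every
$d\ge2$ and every speed of rotation.
\end{rem}

\end{document}
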